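\documentclass[oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[title]{appendix}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Non-linear thresholds for vegetation pattern formation with root allometry and root overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Van der Voort, Martinez-Garcia and Doelman recently found two Turing mechanisms in a one-dimensional vegetation model with root allometry and root overlap: root growth outpacing mortality, and competitive pressure zones. Their analysis is linear. We prove non-linear criteria for the presence and absence of patterns, in one and two dimensions and with arbitrary soil water diffusion. Every root kernel has a critical allocation ratio $a^*$, and the pressure zone mechanism is available precisely below it. For a class of kernels that includes the exponential and Mat\'ern kernels, this threshold is exact at every amplitude: stripes, spots and gaps with a monotone profile cannot exist unless one of the two mechanisms is active within the pattern. Conversely, a Turing instability generically implies that stationary patterns exist. For power-law allometry with a Laplace or Gaussian kernel, they are stable near onset. Finally, when root growth does not outpace mortality, we prove that all positive periodic solutions converge to uniform vegetation if allometry is weak relative to biomass spread. For the Laplace kernel with square-root allometry, which lies exactly on the threshold, the scalar model has this property for all diffusion coefficients.
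\end{abstract}

\section{Introduction}

Non-local competition for water is a standard explanation for regular vegetation patterns in drylands \cite{Lefever,VMD1}. Most analyses, including recent ones \cite{Clifton,Dimatz}, keep the interaction range fixed, although root zones that widen with biomass already appear in the model of Gilad et al.\ \cite{Gilad}. Van der Voort, Martinez-Garcia and Doelman \cite{VMD} combined a general law for this widening (root allometry) with a consistent description of shared water sources (root overlap). From the dispersion relation they obtained two routes to a Turing instability. In the first, root biomass increases faster than mortality. In the second, competitive pressure peaks between densely vegetated areas. Their work leaves two gaps.

The first gap is in the linear theory. It covers one dimension, infinitely fast water dynamics and no soil water diffusion, and the effect of such diffusion is posed in \cite{VMD} as an open question. Moreover, the pressure zone condition is evaluated for two kernels only. Its dependence on root allocation is left undecided for kernels whose Fourier transform changes sign.

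The second and larger gap is that a dispersion relation only describes infinitesimal perturbations. It does not show that patterns exist, for which \cite{VMD} relies on simulations. Nor does it exclude patterns of finite amplitude when both mechanisms are absent. For a fixed interaction range, such patterns can be excluded with entropy functionals that go back to Goh \cite{Goh}; see \cite{Jabin,Mirrahimi} for trait competition and \cite{Pouchol} for the non-local Fisher--KPP equation. These arguments use a symmetry between the competition that a plant exerts and the competition that it experiences. Root allometry destroys this symmetry.

Our aim is to address both gaps. The central results are an exact non-linear threshold for monotone patterns (Theorem \ref{thm:rigid} and Corollary \ref{cor:sharp}) and a global stability theorem that allows for allometry (Theorem \ref{thm:global}). As an illustration, take an exponential kernel, let root biomass and mortality be proportional to the above-ground biomass $u$, and let the root extent scale as $u^\gamma$. Then monotone patterns exist for some parameter values if and only if $\gamma>1/2$ on the line, and if and only if $\gamma>1/3$ in the plane.

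The remainder is organized as follows. Section \ref{sec:model} introduces the model and Section \ref{sec:disp} derives its dispersion relation. Section \ref{sec:linear} classifies the root kernels and determines the effect of soil water diffusion. Section \ref{sec:nonlinear} contains the non-linear results. The more technical proofs are collected in the appendices.

\section{Model formulation}
\label{sec:model}

\subsection{A vegetation-water system with soil water diffusion}

For $x\in\mathbb R^d$ with $d\in\{1,2\}$, the biomass density $u$ and the soil water concentration $w$ satisfy
\begin{align}
\label{model}
\begin{split}
\dot u&=p_1\int\chi(y-x;u(x,t))\,w(y,t)\,dy-m(u)+D_u\Delta u,\\
\tau\dot w&=p_2-p_3w-p_4w\rho+D_w\Delta w,\qquad \rho(y,t)=\int\chi(y-x;u(x,t))\,dx.
\end{split}
\end{align}
Here $p_1,\dots,p_4,D_u>0$ and $\tau,D_w\ge0$. The function $m$ is the mortality, and the cumulative root density $\rho$ measures the competitive pressure. The root distribution of a plant is
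\begin{align}
\chi(z;u)=s(u)\,\phi\!\left(\frac{z}{r(u)}\right)=b(u)\,\phi_{r(u)}(z),\qquad b=sr^d,\qquad \phi_r(z)=r^{-d}\phi(z/r),
\end{align}
with root density $s$, root extent $r$ and root biomass $b$. The two-component model of \cite{VMD} is the case $d=1$, $D_w=0$, $\tau=1$. Setting $\tau=0$ instead gives their scalar model. Stationary solutions do not depend on $\tau$.

We make two standing assumptions.
\begin{enumerate}[(H1)]
\item The functions $s,r,m\in C^1(0,\infty)$ are positive, with $s'\ge0$, $r'\ge0$ and $b'>0$. Furthermore, $m(u)\to\infty$ as $u\to\infty$, and $m(u)/u$ is bounded as $u\to0$.
\item The kernel $\phi\ge0$ is radial and non-increasing in $|z|$, with $\int\phi=1$. It is locally Lipschitz for $z\ne0$, and $|z||\nabla\phi(z)|$ is bounded by an integrable, radially non-increasing function.
\end{enumerate}
The Laplace, Gaussian, parabolic, cosine and triangular kernels satisfy (H2); the discontinuous top-hat kernel does not. Following \cite{VMD}, we describe the allocation of new root biomass by the ratio
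\begin{align}
a(u)=\frac{s'(u)/s(u)}{r'(u)/r(u)},
\end{align}
with $a(u)=\infty$ if $r'(u)=0$. A small ratio means that roots extend rather than become denser.

All solutions in this paper are positive, continuous and periodic with respect to an arbitrary lattice. We write $\av{\cdot}$ for the spatial average. Basic properties of the non-local terms are given in Appendix \ref{app:basic}.

\subsection{Monotone patterns}

For $d=1$, a \emph{cell} is an interval $[0,L]$. For $d=2$, it is a rectangle $[0,L_1]\times[0,L_2]$, or a right triangle $\{0\le x_2\le\sigma x_1,\ x_1\le L\}$ with $\sigma\in\{1/\sqrt3,1,\sqrt3\}$. Reflections in the sides of a cell generate a periodic tiling. A function is \emph{increasing} if it is invariant under these reflections and non-decreasing in each coordinate within the cell. It is \emph{decreasing} if its negative is increasing. An increasing function has its minimum at the corner $x_-=0$ and its maximum at the corner $x_+$ with the largest coordinates.

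A \emph{monotone pattern} is a stationary solution for which $u$ is non-constant and, after a rigid motion, increasing for some cell. This covers stripes, as well as rectangular and hexagonal arrays of spots or gaps, provided that the biomass falls steadily from peak to trough. Neither amplitude nor wavelength is restricted.

\section{Derivation of the dispersion relation}
\label{sec:disp}

Let $(\bar u,\bar w)$ be a positive homogeneous equilibrium, and let a bar denote evaluation at $\bar u$. With $\kappa=p_3+p_4\bar b$, we have $\bar w=p_2/\kappa$ and $p_1\bar w\bar b=\bar m$. The Fourier transform of the root distribution at wavenumber $k\geq0$ is $\hat\chi(k;u)=b(u)\hat\phi(r(u)k)$. A perturbation with amplitudes $(\hat u,\hat w)$ and growth rate $\lambda$ therefore satisfies
\begin{align}
\lambda\hat u=(A-D_uk^2)\hat u+p_1\hat\chi\,\hat w,\qquad
\tau\lambda\hat w=-p_4\bar w\,\partial_u\hat\chi\,\hat u-(\kappa+D_wk^2)\hat w,
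\end{align}
where $A=\bar m(\log(b/m))'(\bar u)$. Thus $A>0$ means that root growth outpaces mortality. With $\xi=\bar rk$, we define
\begin{align}
\Pi(k)&=p_1p_4\bar w\,\hat\chi\,\partial_u\hat\chi=p_4\bar m\,\hat\phi(\xi)\Big(b'(\bar u)\hat\phi(\xi)+\bar b\,r'(\bar u)\,k\,\hat\phi'(\xi)\Big),\label{Pi}\\
\omega_0(k)&=A-\frac{\Pi(k)}{\kappa+D_wk^2},\qquad\omega(k)=\omega_0(k)-D_uk^2.
\end{align}
The function $\Pi$ is continuous and bounded, and $\Pi(0)>0$. For $\tau=0$ we have $\lambda=\omega(k)$, which is the dispersion relation of \cite{VMD} if $d=1$ and $D_w=0$.

For $\tau>0$, the Jacobian has determinant $-(\kappa+D_wk^2)\omega(k)/\tau$, and its trace is largest at $k=0$. Hence the equilibrium is temporally stable when $\omega(0)<0$ and $\tau A<\kappa$. In that case the trace is negative for every $k$, so a mode grows if and only if $\omega(k)>0$, and it grows without oscillating. Consequently, a temporally stable equilibrium is Turing unstable if and only if
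\begin{align}
\label{Dc}
D_u<D_c:=\sup_{k>0}\frac{\omega_0(k)}{k^2}\in[0,\infty).
\end{align}
This threshold is independent of $\tau$. Its counterpart for a single convolution appears in \cite{VMD1}.

\section{Conditions for a Turing instability}
\label{sec:linear}

\subsection{The critical allocation ratio}

We associate with each kernel the number
\begin{align}
a^*=\sup\left\{-\frac{\xi\hat\phi'(\xi)}{\hat\phi(\xi)}:\ \xi>0,\ \hat\phi(\xi)\ne0\right\}-d.
\end{align}
Let $g_t$ denote the kernel of $e^{t\Delta}$. We say that $\phi$ is of \emph{Mat\'ern type} with index $\nu>0$ if
\begin{align}
\label{matern}
\phi(z)=\int_0^\infty g_t(z)\,t^{\nu-1}h(t)\,dt,
\end{align}
where $h\ge0$ is bounded, non-increasing and locally Lipschitz. Such kernels satisfy (H2), since $|z||\nabla g_t|\le Cg_{2t}$. The choice $h\propto e^{-t}$ gives the Mat\'ern kernels $\hat\phi=(1+\xi^2)^{-\nu}$. The exponential kernel $\phi\propto e^{-|z|}$, which is the Laplace kernel for $d=1$, has $\nu=(d+1)/2$. Finite mixtures of exponential kernels have the same index.

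\begin{theorem}
\label{thm:kernel}
The pressure zone condition $\inf_k\Pi(k)<0$ holds if and only if $a(\bar u)<a^*$. Moreover:
\begin{enumerate}[(i)]
\item $a^*=\infty$ if $\hat\phi$ has a zero, or if $\phi$ is $C^\infty$ near the origin;
\item $a^*\ge\alpha$ if $\phi(0)-\phi(z)=O(|z|^\alpha)$ for some $\alpha>0$;
\item $a^*=2\nu-d$ if $\phi$ is of Mat\'ern type with index $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $r'(\bar u)=0$, then $\Pi\ge0$. Otherwise, $\Pi$ is a positive multiple of $(d+a)\hat\phi^2+\xi\hat\phi\hat\phi'$, which gives the first claim.

As $\xi$ approaches a first zero of $\hat\phi$, we have $\log\hat\phi\to-\infty$, so $a^*=\infty$. Now suppose that $a^*<\infty$. Then $\hat\phi>0$, and integration gives $\hat\phi(\xi)\ge\hat\phi(1)\xi^{-d-a^*}$ for $\xi\ge1$. Consider
\[
f(t)=(g_t*\phi)(0)=(2\pi)^{-d}\int_{\mathbb R^d} e^{-t|\xi|^2}\hat\phi\,d\xi.
\]
If $\phi$ is smooth near the origin, all derivatives of $f$ stay bounded as $t\downarrow0$. By monotone convergence, all moments of $\hat\phi$ are then finite, which contradicts the lower bound. This proves (i).

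In case (ii), $f(0+)-f(t)=O(t^{\alpha/2})$. The shell $1\le\sqrt t\,|\xi|\le2$ alone contributes at least $c\,t^{a^*/2}$ to this difference, with $c>0$. Hence $a^*\ge\alpha$.

In case (iii), $\xi^{2\nu}\hat\phi(\xi)=\int_0^\infty e^{-t}t^{\nu-1}h(t/\xi^2)\,dt$ is non-decreasing, so $d+a^*\le2\nu$. It is also bounded, so the lower bound on $\hat\phi$ gives $d+a^*\ge2\nu$.
\end{proof}

Thus a Turing instability requires $A>0$ or $a(\bar u)<a^*$. For small $D_u$, the first condition is always sufficient, and the second is sufficient when $A=0$. Kernels with a sign-changing transform satisfy the pressure zone condition for every finite allocation ratio. Among Lipschitz kernels, the exponential kernel has the smallest possible value $a^*=1$.

\begin{example}
Let $d=1$. The triangular kernel has $a^*=\infty$, because its non-negative transform has zeros. For $\phi\propto(1-|z|)_+^2$ we have $\hat\phi=6(\xi-\sin\xi)/\xi^3$ and $-\xi\hat\phi'/\hat\phi=3-\xi(1-\cos\xi)/(\xi-\sin\xi)$, so $a^*=2$.
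\end{example}

\subsection{The effect of soil water diffusion}

\begin{theorem}
\label{thm:water}
Let $\omega(0)<0$. If $A\le0$, then $D_c$ is non-increasing in $D_w$ and tends to zero as $D_w\to\infty$. If $A>0$, then $D_c\to\infty$ as $D_w\to\infty$. If $a(\bar u)\ge a^*$, then $D_c$ is non-decreasing in $D_w$.
\end{theorem}

\begin{proof}
For fixed $k$, the value $\omega_0(k)$ is non-decreasing in $D_w$ if $\Pi(k)\ge0$, and decreasing if $\Pi(k)<0$. This gives the last claim. If $A\le0$, only wavenumbers with $\Pi(k)<0$ can make $\omega_0$ positive. These are bounded away from zero, which gives the first claim. If $A>0$, choose $z>0$ with $\sup|\Pi|\le A(\kappa+z)/2$. Taking $k^2=z/D_w$ gives $D_c\ge AD_w/(2z)$.
\end{proof}

Soil water diffusion therefore reinforces the first mechanism and suppresses the second.

\section{Conditions for patterns of finite amplitude}
\label{sec:nonlinear}

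\subsection{A Turing instability gives stationary patterns}

By a \emph{stripe} we mean a non-constant stationary solution that depends on $x_1$ only.

\begin{theorem}
\label{thm:exist}
Let $\bar u$ be a positive equilibrium with $\omega(0)<0$ and $D_c>0$.
\begin{enumerate}[(i)]
\item For all but countably many $D_u\in(0,D_c)$, the model has a monotone stripe.
\item Suppose that $b/m$ is non-increasing. Then the model has a stripe of period $2\pi/k$ for every $k$ such that $\omega(k)>0>\omega(nk)$ for all integers $n\ge2$.
\end{enumerate}
\end{theorem}

Neither statement requires $D_u$ to be close to $D_c$. The proof combines a priori bounds with a standard degree argument, and is given in Appendix \ref{app:exist}.

\subsection{No monotone patterns without one of the two mechanisms}

\begin{theorem}
\label{thm:rigid}
Let $\phi$ be of Mat\'ern type, and let all parameters be arbitrary. Then every monotone pattern attains a biomass value $u_*$ at which
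\begin{align}
\left(\frac bm\right)'(u_*)>0\qquad\text{or}\qquad a(u_*)<a^*.
\end{align}
\end{theorem}

The idea of the proof is that $a\ge a^*$ forces a larger plant to have more roots at every length scale $\sqrt t$ in (\ref{matern}). Water is then scarcest at the peaks, and no averaging by the roots can reverse this.

\begin{proof}
Let $u$ be a monotone pattern, and write $u_\pm=u(x_\pm)$. Suppose that both conditions fail on $[u_-,u_+]$. On this interval, $m/b$ and $s\,r^{-a^*}=b\,r^{-2\nu}$ are then non-decreasing. Rescaling $t$ in (\ref{matern}) gives
\begin{align}
\chi(z;u)=\int_0^\infty g_t(z)\,q(t,u)\,dt,\qquad q(t,u)=\frac{b(u)}{r(u)^{2\nu}}\,t^{\nu-1}\,h\!\left(\frac t{r(u)^2}\right).
\end{align}
For every $t$, the weight $q(t,u)$ is non-decreasing in $u$. The heat semigroup preserves increasing functions (Lemma \ref{lem:heat}), so
\[
\rho=\int_0^\infty e^{t\Delta}\big[q(t,u(\cdot))\big]\,dt
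\]
is increasing. By Lemma \ref{lem:w}, $w$ is decreasing. For every fixed $R>0$, the function $\phi_R*w$ is an average of the functions $e^{t\Delta}w$, so it is decreasing as well. It has mean $\av w$, its minimum is at $x_+$, and its maximum is at $x_-$.

Since $\Delta u(x_+)\le0\le\Delta u(x_-)$, the stationary equation for $u$ gives
\begin{align}
\frac mb(u_+)\le p_1(\phi_{r(u_+)}*w)(x_+)\le p_1\av w\le p_1(\phi_{r(u_-)}*w)(x_-)\le\frac mb(u_-)\le\frac mb(u_+).
\end{align}
All these inequalities must be equalities. In particular, the minimum of $\phi_{r(u_+)}*w$ equals its mean, so this function is constant. Because $\hat\phi>0$, $w$ is constant too. Moreover, $m/b=p_1w$ on $[u_-,u_+]$. The equation for $u$ reduces to $\Delta u=0$, so $u$ is constant, which is a contradiction.
\end{proof}

Proportional mortality and root biomass, as in the second example of \cite{VMD}, isolate the pressure zone mechanism. In this case we obtain an equivalence.

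\begin{corollary}
\label{cor:sharp}
Let $\phi$ be of Mat\'ern type with index $\nu$, and let $m/b$ be constant. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $a(u)<2\nu-d$ for some $u>0$;
\item a Turing instability occurs for some parameter values;
\item a monotone pattern exists for some parameter values.
\end{enumerate}
If $b\propto u$ and $r\propto u^\gamma$ with $0\le\gamma\le1/d$, these conditions hold if and only if $\gamma>1/(2\nu)$.
\end{corollary}

\begin{proof}
Here $A=0$, so every positive equilibrium is temporally stable. Any given $\bar u>0$ is an equilibrium for a suitable $p_2$. Hence Theorem \ref{thm:kernel} shows that (i) and (ii) are equivalent. Theorem \ref{thm:exist} shows that (ii) implies (iii), and Theorem \ref{thm:rigid} that (iii) implies (i). For power laws, $a=1/\gamma-d$.
\end{proof}

\subsection{Global convergence to uniform vegetation}
\label{sec:global}

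We now remove all restrictions on the shape of the solution, and allow it to depend on time. Let $\mathcal M$ be the centred Hardy--Littlewood maximal operator, let $\|\mathcal M\|$ be its norm on $L^2(\mathbb R^d)$, and set
\begin{align}
\ell=\int|z|\phi(z)\,dz,\qquad\Lambda=\sup_{u>0}\frac{(b(u)r'(u))^2}{b'(u)},\qquad D_0=\frac{(1+1/d)^2\|\mathcal M\|^2}{4}\,\frac{p_4\bar m}{p_3}\,\ell^2\Lambda.
\end{align}

\begin{theorem}
\label{thm:global}
Suppose that $b/m$ is non-increasing, that $b(u)/u$ is bounded, and that a positive equilibrium $(\bar u,\bar w)$ exists. Let $D_w\ge0$, and assume one of the following:
\begin{enumerate}[(i)]
\item $r$ is constant;
\item $\ell$ and $\Lambda$ are finite, and $D_u>D_0$;
\item $\tau=0$, $\hat\phi(\xi)=1/(1+\xi^2)$, and $r(u)^2=r_0^2+c_rb(u)$ with $r_0\ge0$ and $c_r>0$.
\end{enumerate}
Then every solution with positive, continuous, periodic initial data exists for all time and converges uniformly to $(\bar u,\bar w)$.
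\end{theorem}

Case (i) is the non-linear form of the linear stabilization by root overlap found in \cite{HG,VMD}, and follows the known entropy method. The new cases are (ii) and (iii). Case (ii) allows any kernel with a finite mean root distance, and $D_0$ is independent of the period, the initial data, $\tau$ and $D_w$. Case (iii) allows arbitrarily slow biomass spread. There $a=a^*+2r_0^2/(c_rb)$, so $r_0=0$ lies exactly on the threshold of Corollary \ref{cor:sharp}.

We first derive an entropy identity, and then estimate the one term in it that is caused by allometry. Regularity and the passage to the limit are treated in Appendix \ref{app:conv}.

\subsubsection{The entropy identity}

Write $\tilde w=w-\bar w$, and define
\begin{align}
E=\av{H(u)}+\frac{p_1\tau}{p_4}\av{\tilde w-\bar w\log\frac w{\bar w}}\ge0,\qquad H(u)=\int_{\bar u}^u\left(1-\frac{\bar b}{b(u')}\right)du'.
\end{align}
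We also need the pressure that would arise if every plant had unit root biomass,
\[
\psi(y)=\int\phi_{r(u(x))}(y-x)\,dx,\qquad\av\psi=1.
\]
Multiplying the first equation of (\ref{model}) by $H'(u)$, and using $p_1\bar w=\bar m/\bar b$ and Fubini's theorem, gives
\begin{align}
\frac d{dt}\av{H(u)}=-D_u\bar b\av{\frac{b'|\nabla u|^2}{b^2}}-\av{(b-\bar b)\left(\frac mb-\frac{\bar m}{\bar b}\right)}+p_1\av{(\rho-\bar b\psi)\tilde w}.
\end{align}
The second average is non-negative, because $b$ and $m/b$ are non-decreasing. The water equation reads $\tau\dot w=D_w\Delta w-\kappa\tilde w-p_4(\rho-\bar b)w$. Multiplying it by $\tilde w/w$ gives, also for $\tau=0$,
\begin{align}
\tau\frac d{dt}\av{\tilde w-\bar w\log\frac w{\bar w}}=-D_w\bar w\av{\frac{|\nabla w|^2}{w^2}}-\kappa\av{\frac{\tilde w^2}w}-p_4\av{(\rho-\bar b)\tilde w}.
\end{align}
The terms containing $\rho$ cancel in $\dot E$. With $X^2=\av{b'|\nabla u|^2/b^2}$, we obtain
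\begin{align}
\label{entropy}
\dot E\le-D_u\bar bX^2-\frac{p_1\kappa}{p_4}\av{\frac{\tilde w^2}w}+p_1\bar b\,J,\qquad J=\av{(1-\psi)\tilde w}.
\end{align}
In case (i), $\psi=1$ and $J=0$.

\subsubsection{General kernels and allometries}

Write $r(x)=r(u(x))$. For fixed $z$, the map $x\mapsto x+r(x)z$ is a map of the torus that is homotopic to the identity, with Jacobian $1+z\cdot\nabla r$. The change of variables formula for maps of degree one gives
\[
\av{\tilde w(x+r(x)z)\,(1+z\cdot\nabla r)}=\av{\tilde w}.
\]
Multiplying by $\phi(z)$ and integrating over $z$ yields
\begin{align}
J=\av{\nabla r\cdot Y},\qquad Y(x)=\int z\,\phi(z)\,\tilde w(x+r(x)z)\,dz.
\end{align}
The function $|z|\phi(z)$ lies below $|z|\phi(z)+\int_{|z|}^\infty\phi(t)\,dt$, which is radially non-increasing and has integral $(1+1/d)\ell$. Convolution with any normalized dilate of such a function is bounded pointwise by its integral times the maximal function \cite[Ch.~III, \S2]{Stein}. Hence $|Y|\le(1+1/d)\ell\,\mathcal M\tilde w$, however $r(x)$ varies.

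The $L^2$ bound for $\mathcal M$ holds for periodic functions with the same constant: restrict to bounded radii, apply the bound on a large union of periods, and divide by its volume. With $Z^2=\av{\tilde w^2}$ and $\av{|\nabla r|^2}\le\Lambda X^2$, it follows that
\begin{align}
|J|\le(1+1/d)\,\ell\,\|\mathcal M\|\sqrt\Lambda\,XZ.
\end{align}
The maximum principle gives $w\le p_2/p_3+o(1)$ as $t\to\infty$. Thus (\ref{entropy}) bounds $\dot E$ by a quadratic form in $(X,Z)$, whose limit is
\[
-D_u\bar bX^2-\frac{p_1p_3\kappa}{p_2p_4}Z^2+p_1\bar b\,(1+1/d)\,\ell\,\|\mathcal M\|\sqrt\Lambda\,XZ.
\]
Since $p_1p_2\bar b/\kappa=\bar m$, this form is negative definite when $D_u>D_0$.

\subsubsection{Square-root allometry}

In case (iii) we show that $J\le0$. The kernel is a Green's function: $\phi_r-r^2\Delta\phi_r=\delta$. Inserting $r^2=r_0^2+c_rb$ gives
\[
(1-r_0^2\Delta_y)\,\phi_{r(u(x))}(y-x)-c_r\Delta_y\chi(y-x;u(x))=\delta(y-x).
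\]
Integration over $x$ removes the variable root extent, and leaves an identity with constant coefficients,
\begin{align}
\label{key}
(1-r_0^2\Delta)(1-\psi)=-c_r\Delta\rho.
\end{align}
Let $v>0$ be the periodic solution of $v-r_0^2\Delta v=w$. Then $J=\av{(1-\psi)w}=-c_r\av{\rho\Delta v}$. Because $\tau=0$, we have $p_4\rho=(p_2+D_w\Delta w)/w-p_3$, so
\begin{align}
-\frac{p_4}{c_r}J=p_2\av{\frac{\Delta v}w}+D_w\av{\frac{\Delta w\,\Delta v}w}.
\end{align}
The first average is non-negative, since $1/w=1/v+r_0^2\Delta v/(vw)$ implies
\[
\av{\frac{\Delta v}w}=\av{\frac{|\nabla v|^2}{v^2}}+r_0^2\av{\frac{(\Delta v)^2}{vw}}.
\]
The second average is needed only if $D_w>0$, and it is clearly non-negative if $r_0=0$. If $r_0>0$, set $f=\log(w/v)$. Two integrations by parts give
\[
r_0^2\av{\frac{\Delta w\,\Delta v}w}=\av{\frac vw\Delta w}=\av{v\nabla\log w\cdot\nabla f}=\av{v|\nabla f|^2}+\frac1{r_0^2}\av{(w-v)\log\frac wv}\ge0.
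\]
Hence $J\le0$.

In each of the three cases, there are therefore $c,t_0>0$ such that
\begin{align}
\label{decay}
\dot E\le-c\,(X^2+Z^2)\qquad\text{for }t\ge t_0.
\end{align}
Appendix \ref{app:conv} deduces Theorem \ref{thm:global} from this inequality.

\begin{example}
The order of $D_0$ cannot be improved. Take $b=m=u$, $r=1+\varepsilon u/(1+u)$, $D_w=0$, and a kernel with $\ell<\infty$ whose transform has a simple zero $\xi_0$, such as the parabolic kernel. Then $\Lambda=\varepsilon^2/16$. For small $\varepsilon$, we can choose $\xi$ near $\xi_0$ such that $\hat\phi(\xi)=-\frac12\bar u\,r'(\bar u)\,k\,\hat\phi'(\xi)$. By (\ref{Pi}),
\[
D_c\ge(1+o(1))\,\frac{p_4\bar u}{4\kappa}\,\frac{\bar u^2}{(1+\bar u)^4}\,\hat\phi'(\xi_0)^2\,\varepsilon^2.
\]
So there are constants $0<C_1<C_2$ such that uniform vegetation is Turing unstable for $D_u<C_1\varepsilon^2$ and globally attracting for $D_u>C_2\varepsilon^2$.
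\end{example}

\subsection{Stable patterns through competitive pressure zones}

Finally, we show that pressure zones lead to stable patterns in the scalar model of \cite{VMD}. Let $d=1$ and $\tau=D_w=0$. Take $b,m\propto u$ and $r\propto u^\gamma$ with $0<\gamma<1$. After rescaling $u$, $w$, $x$ and $t$, the positive equilibrium is $u=w=1$, and
\begin{align}
\label{scaled}
\dot u=Du_{xx}+u\big((\phi_{u^\gamma}*w)-1\big),\qquad w=\frac1{1+\eta(\rho-1)},\qquad\eta=\frac{p_4\bar b}\kappa\in(0,1).
\end{align}

\begin{theorem}
\label{thm:stable}
For the Laplace kernel $\hat\phi=1/(1+\xi^2)$ with $1/2<\gamma<1$, the Turing point is
\begin{align}
D_c=\frac{27\eta\zeta^4}{(1+3\zeta)^2},\qquad k_c^2=\frac1{3\zeta},\qquad\zeta=\frac{\sqrt{1+6\gamma}-2}3.
\end{align}
For the Gaussian kernel $\hat\phi=e^{-\xi^2}$ with $0<\gamma<1$, it is
\begin{align}
D_c=2\eta\zeta^2e^{-1/\zeta},\qquad k_c^2=\frac1{2\zeta},\qquad\zeta=\frac{\sqrt{1+4\gamma}-1}2.
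\end{align}
In both cases the bifurcation is supercritical for all $\eta$. On any ring whose length is a multiple of $2\pi/k_c$, the bifurcating stripes are asymptotically stable up to translation for $D$ slightly below $D_c$.
\end{theorem}

The proof is in Appendix \ref{app:cubic}. The Gaussian case with $\gamma=1/2$ is the pressure zone example that was simulated in \cite{VMD}.

\section{Discussion}

We have examined how far the two instability mechanisms of \cite{VMD} govern the non-linear model. For kernels of Mat\'ern type, they are necessary for monotone patterns of any amplitude. When mortality is proportional to root biomass, the linear and non-linear thresholds for root allocation coincide. Soil water diffusion leaves the critical allocation ratio unchanged, but it acts on the two mechanisms in opposite directions.

For the Laplace kernel, the scalar model (\ref{scaled}) shows how the results fit together. If $\gamma>1/2$, stable stripes appear at an explicit value of biomass spread. If $\gamma\le1/2$, there are no monotone patterns for any parameter values. At $\gamma=0$, and again at the threshold $\gamma=1/2$, every positive periodic solution returns to uniform cover. The square-root law that produces patterns with a Gaussian kernel \cite{VMD} thus produces none with a Laplace kernel. Predictions of patterning therefore depend on the shape of the root profile near the stem, as well as on the allometric exponent.

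Some questions remain open. For $0<\gamma<1/2$ in (\ref{scaled}), we have not excluded non-monotone or time-dependent patterns: the identity (\ref{key}) does not apply, and $\Lambda$ is infinite. We also do not know whether Theorem \ref{thm:rigid} extends to all kernels with finite $a^*$. Lastly, we have established stability of patterns only near onset and in one dimension.

\begin{appendices}

\section{Properties of the non-local terms}
\label{app:basic}

Write $G(x)=\int\chi(y-x;u(x))w(y)\,dy$ and $\theta(y)=p_2/(p_3+p_4y)$.

\begin{lemma}
\label{lem:basic}
The maps $u\mapsto\rho$ and $(u,w)\mapsto G$ are Lipschitz in the supremum norm on bounded sets where $u$ is bounded away from zero. They are Fr\'echet differentiable at positive constants, with remainder estimates independent of the period. Moreover, $0\le\rho\le b(\max u)$ and $\av G=\av{\rho w}$. For $\tau=0$, the solution $w$ of the water equation depends smoothly on $\rho$, and
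\[
\theta(\max\rho)\le w\le p_2/p_3,\qquad p_4\av{\rho w}\le p_2.
\]
\end{lemma}

\begin{proof}
By (H1) and (H2), $|\partial_u\chi(z;u)|\le M(z)$ for some integrable $M$, uniformly for $u$ in a compact subset of $(0,\infty)$. This gives the Lipschitz bounds. For almost every $z$, the function $\chi(z;\cdot)$ is differentiable at $\bar u$. By dominated convergence,
\[
\int\sup_{0<|v|\le\delta}\frac{|\chi(z;\bar u+v)-\chi(z;\bar u)-v\,\partial_u\chi(z;\bar u)|}{|v|}\,dz\to0\qquad\text{as }\delta\to0,
\]
which gives differentiability. The bound on $\rho$ holds because $\chi$ is non-decreasing in $u$, and $\av G=\av{\rho w}$ is Fubini's theorem. The remaining claims follow from the maximum principle for the invertible operator $p_3+p_4\rho-D_w\Delta$, and from averaging the water equation.
\end{proof}

We also note that $\xi\hat\phi'(\xi)=-d\hat\phi(\xi)-\widehat{z\cdot\nabla\phi}(\xi)$. This function is therefore continuous and bounded, and it vanishes at $\xi=0$.

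\section{Preservation of monotonicity}

The next lemma is a case of the cone invariance known from the hot spots problem \cite{BB,Atar}. We include a short proof.

\begin{lemma}
\label{lem:heat}
If $f$ is Lipschitz and increasing, then so is $e^{t\Delta}f$.
\end{lemma}

\begin{proof}
The function $e^{t\Delta}f$ is smooth and has the same reflection symmetries as $f$. Let $V$ be its gradient, and let $V^-$ have components $\min(V_i,0)$. On each side of the cell $\mathcal C$, symmetry makes $V$ tangential and $\partial_nV$ normal. Each side is parallel to a vector with non-negative components, so $V^-$ equals $V$ or $0$ there. Hence $V^-\cdot\partial_nV=0$ on $\partial\mathcal C$, and
\[
\frac d{dt}\int_{\mathcal C}|V^-|^2=-2\int_{\mathcal C}|\nabla V^-|^2\le0.
\]
Since $V\to\nabla f$ in $L^2(\mathcal C)$ as $t\downarrow0$, we conclude that $V^-=0$ in $\mathcal C$.
\end{proof}

For a stationary solution, $u$ is $C^1$. Translation invariance and Lemma \ref{lem:basic} then show that $\rho$ and $w$ are Lipschitz, so the lemma applies to them.

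\begin{lemma}
\label{lem:w}
If $\rho\ge0$ is Lipschitz and increasing, then the stationary water concentration $w$ is decreasing.
\end{lemma}

\begin{proof}
For $D_w=0$ we have $w=\theta(\rho)$. For $D_w>0$, let $\rho_+=\max\rho$. Then $w$ is the fixed point of
\[
w\mapsto(p_3+p_4\rho_+-D_w\Delta)^{-1}\big[p_2+p_4(\rho_+-\rho)w\big],
\]
which is a contraction in the supremum norm. The resolvent is a positive combination of the operators $e^{t\Delta}$, so the map preserves non-negative, decreasing Lipschitz functions. Iterating from $w=0$ proves the claim.
\end{proof}

\section{Existence of stripes}
\label{app:exist}

We prove Theorem \ref{thm:exist}. Set $u(x)=U(kx_1)$ with $U$ positive, continuous, even and $2\pi$-periodic. Let $F=p_1G-m(U)$, where $w$ solves the stationary water equation. Let $\mathcal L$ invert $-\partial^2$ on functions of mean zero. For $\mu=1/D_u$, stationary solutions of this form are the fixed points of
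\[
T_{k,\mu}(U)=\av U+\av F+\mu k^{-2}\mathcal L\big(F-\av F\big).
\]
This map is compact, and it is jointly continuous in $(k,\mu,U)$ by Lemma \ref{lem:basic} and dominated convergence. Its derivative at $\bar u$ is diagonal in the cosine basis. The eigenvalues are $1+\omega(0)<1$ for $n=0$, and $\mu\omega_0(nk)/(nk)^2$ for $n\ge1$.

We use the Leray--Schauder formula \cite{Deimling}: if $1$ is not an eigenvalue, the fixed point is isolated and has index $(-1)^j$, where $j$ counts the eigenvalues above $1$ with multiplicity. For $\mu=1/D_u$, this is the number of $n\geq1$ with $\omega(nk)>0$.

\emph{Proof of (i).} The function $k_+(D)=\max\{k:\omega_0(k)\ge Dk^2\}$ is non-increasing on $(0,D_c)$, so it has at most countably many discontinuities. Let $D_u$ be a point of continuity. Choose $D'>D_u$ such that $k_1=k_+(D')>k_+(D_u)/2$, and choose $k_2>k_+(D_u)$. Then $\omega(k_1)>0>\omega(k_2)$, and $\omega(nk)<0$ for all $n\ge2$ and $k\in[k_1,k_2]$.

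The index of $\bar u$ is $-1$ at $k_1$ and $+1$ at $k_2$. By homotopy invariance, for every small $\delta$ there is a fixed point $U_\delta$ with $\|U_\delta-\bar u\|_\infty=\delta$, for some $k\in[k_1,k_2]$. The functions $(U_\delta-\bar u)/\delta$ are bounded in $C^2$, so a subsequence converges uniformly as $\delta\to0$, with $k$ converging as well. The fixed point equation upgrades this to convergence in $C^2$. The limit is an eigenfunction with eigenvalue $1$, so it equals $\pm\cos$. Since $U_\delta'$ vanishes at $0$ and $\pi$, the $C^2$ convergence shows that $U_\delta$ is strictly monotone on $[0,\pi]$ for small $\delta$ in the subsequence.

\emph{Proof of (ii).} The equilibrium equation $p_1\theta(b(u))=m(u)/b(u)$ has a strictly decreasing left side and a non-decreasing right side. Hence $\bar u$ is the only positive equilibrium.

We bound all positive fixed points uniformly for $\mu\in[0,1/D_u]$. They satisfy $\av F=0$ and $U''=-\mu k^{-2}F$. By Lemma \ref{lem:basic}, $\av{m(U)}=p_1\av G\le p_1p_2/p_4$. This bounds both $\min U$ and $\av{|U''|}$, and hence $\max U$. If $\max U<\bar u$, then $w>\bar w$ and $m(U)/b(U)\le p_1\bar w$, so $F>0$, which is impossible. Thus $\max U\ge\bar u$. Finally, $U''\le\mu k^{-2}m(U)\le CU$. Gronwall's inequality, started at a minimum, gives $\max U\le\cosh(2\pi\sqrt C)\min U$.

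The degree on $\{\epsilon<U<1/\epsilon\}$ is therefore independent of $\mu$ for small $\epsilon$. At $\mu=0$, the only fixed point is $\bar u$, with index $+1$. At $\mu=1/D_u$, its index is $-1$. So there is another fixed point, and it is non-constant. \qed

\section{From entropy decay to convergence}
\label{app:conv}

We complete the proof of Theorem \ref{thm:global}.

\emph{Existence and regularity.} Lemma \ref{lem:basic} and the contraction principle give a unique local solution. The maximum principle bounds $w$ uniformly in time, so
\begin{align}
\label{comparison}
-m(u)\le\dot u-D_u\Delta u\le Cu.
\end{align}
By (H1), $m(u)\le C'u$ on bounded ranges. Hence $u$ and $1/u$ are bounded on finite time intervals, and the solution is global.

For $t>0$, linear $L^p$ theory gives two spatial derivatives and one time derivative of $u$ in $L^p_{\rm loc}$, for every finite $p$. It also gives two spatial derivatives of $w$ if $D_w>0$, and a time derivative of $w$ if $\tau>0$. In case (iii) with $r_0=D_w=0$, identity (\ref{key}) and the boundedness of $\psi$ give $\rho\in W^{2,p}$, and so $v=w=\theta(\rho)\in W^{2,p}$. This justifies the computations in Section \ref{sec:global}.

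\emph{Uniform bounds.} The function $H$ is convex and tends to infinity as $u\to\infty$. It also does so as $u\to0$, because $b(u)\le Cu$. By (\ref{decay}) and Jensen's inequality, $\av{u(t)}$ stays in a compact subset of $(0,\infty)$. The periodic heat kernel at time one is bounded above and below by positive constants. The upper bound in (\ref{comparison}) gives $u(t+1)\le C\av{u(t)}$, so $u$ is uniformly bounded. The lower bound then gives $u(t+1)\ge c\av{u(t)}$. Parabolic estimates show that $u$ is uniformly H\"older continuous for $t\ge1$.

\emph{Convergence.} By (\ref{decay}), $\av{|\nabla u|^2}+\av{\tilde w^2}$ is integrable over $[t_0,\infty)$. Let $t_n\to\infty$. Along a subsequence, $u(\cdot,t_n+t)$ converges uniformly for $t\in[0,1]$ to a spatially constant function $U(t)>0$. At the same time, $w\to\bar w$ in $L^2$ and $\rho\to b(U)$ uniformly. Passing to the limit in the water equation, in the sense of distributions, gives $p_2=(p_3+p_4b(U))\bar w$. Thus $b(U)=\bar b$ and $U=\bar u$.

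It follows that $u\to\bar u$ and $\rho\to\bar b$ uniformly. The maximum principle then gives $w\to\bar w$ uniformly. \qed

\section{The direction of the Turing bifurcation}
\label{app:cubic}

We prove Theorem \ref{thm:stable}. Let $P(k,u)=u\hat\phi(ku^\gamma)$, so that $\omega_0=-\eta P\,\partial_uP$ at $u=1$. For the Laplace and Gaussian kernels, $\omega_0/(\eta k^2)$ equals
\[
\frac{(2\gamma-1)k^2-1}{k^2(1+k^2)^3}\qquad\text{and}\qquad\left(2\gamma-\frac1{k^2}\right)e^{-2k^2},
\]
respectively. Each has a single critical point for $k>0$, which is its maximum and gives the stated $k_c$ and $D_c$.

Set $P_j=\partial_u^jP(k_c,1)$ and $Q_j=\partial_u^jP(2k_c,1)$. Differentiation gives $P_1=-\zeta P_0$ and $Q_1=-\zeta_2Q_0$, with the values below.

\begin{center}
\begin{tabular}{lll}
\toprule
&Laplace&Gaussian\\
\midrule
$2\gamma$&$(1+\zeta)(1+3\zeta)$&$2\zeta(1+\zeta)$\\
$P_0$&$3\zeta/(1+3\zeta)$&$e^{-1/(2\zeta)}$\\
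$P_2/(\zeta(1+\zeta)P_0)$&$-(2+3\zeta)$&$-(1+2\zeta)$\\
$P_3/(\zeta(1+\zeta)P_0)$&$(1+\zeta)^2(12-9\zeta)-\zeta-2$&$(1+\zeta)^2(6-4\zeta)-\zeta-2$\\
$Q_0$&$3\zeta/(4+3\zeta)$&$e^{-2/\zeta}$\\
$\zeta_2$&$\zeta(13+12\zeta)/(4+3\zeta)$&$3+4\zeta$\\
$Q_2/((1+\zeta_2)Q_0)$&$\zeta(10-9\zeta^2)/(4+3\zeta)$&$3+2\zeta-2\zeta^2$\\
\bottomrule
\end{tabular}
\end{center}

Write $N=-P_0P_1=\zeta P_0^2$, so that $D_ck_c^2=\eta N$. In both cases,
\[
P_1^2+P_0P_2=-(1+2\gamma)N,\qquad0\le Q_2\le(1+\zeta_2)|Q_1|.
\]

For these kernels all $u$-derivatives of $\chi$ have integrable bounds near $u=1$, so the non-linearity is smooth. On even $2\pi/k_c$-periodic functions, the zero eigenvalue is simple and crosses transversally as $D$ varies. By \cite{CR} there is a smooth branch
\[
u=1+\varepsilon\cos k_cx+\varepsilon^2(u_0+u_2\cos2k_cx)+O(\varepsilon^3),\qquad D=D_c+\varepsilon^2D_2+O(\varepsilon^4),
\]
on which the first Fourier coefficient of $u$ is exactly $\varepsilon$. We expand
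\[
w=1+\varepsilon w_1\cos k_cx+\varepsilon^2(w_0+w_2\cos2k_cx)+\varepsilon^3w_3\cos k_cx+\dots
\]
With $\rho_2=Q_1u_2+Q_2/4$, the coefficients are
\begin{align*}
w_1&=-\eta P_1,\qquad w_0=-\eta u_0+\tfrac12\eta^2P_1^2,\qquad w_2=-\eta\rho_2+\tfrac12\eta^2P_1^2,\\
w_3&=-\eta\big(P_2(u_0+\tfrac12u_2)+\tfrac18P_3\big)+\eta^2P_1(2u_0+\rho_2)-\tfrac34\eta^3P_1^3.
\end{align*}
The growth term multiplies the $n$th harmonic of $w$ by $P(nk_c,u(x))$. At order $\varepsilon^2$ this gives $w_0=\eta P_1^2/2$ and $4\eta Nu_2=Q_0w_2-\eta P_1^2/2$. With $\delta=Q_0|Q_1|/N$, the solution is
\[
u_0=-\tfrac12(1-\eta)P_1^2,\qquad u_2=-\frac{Q_0Q_2/4+(1-\eta Q_0)P_1^2/2}{(4-\delta)N}.
\]
At order $\varepsilon^3$, the first harmonic gives
\[
D_2k_c^2=w_0+\tfrac12Q_1w_2+w_1\big(P_1(u_0+\tfrac12u_2)+\tfrac38P_2\big)+P_0w_3.
\]
Writing $\Gamma=(3P_1P_2+P_0P_3)/(8N)$, we obtain
\[
\frac{D_2}{D_c}=\frac\zeta2-\Gamma+(1+2\gamma-2\eta)u_0+\frac{1+2\gamma}2u_2-\eta\rho_2+\frac{|Q_1|}{2N}\Big(\rho_2-\frac\eta2P_1^2\Big)+\frac34\eta^2P_1^2.
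\]
We check below that $\delta\le1$, so $u_2\le0\le\rho_2$. Also $(1+2\gamma-2\eta)u_0\le P_1^2/16$, because $(2\eta-1)(1-\eta)\le1/8$. Therefore
\begin{align}
\label{D2}
\frac{D_2}{D_c}\le\frac\zeta2-\Gamma+P_1^2+\frac{\delta\zeta_2}2\left(|u_2|+\frac{1+\zeta_2}4\right),\qquad|u_2|\le\frac{\delta(1+\zeta_2)/4+\zeta/2}{4-\delta}.
\end{align}

\emph{Laplace kernel.} Here $\zeta<1/4$, $\zeta_2\le4\zeta<1$ and $Q_0/P_0\le1/2$. Hence $\delta=(Q_0/P_0)^2\zeta_2/\zeta\le1$, $|u_2|<1/4$ and $P_1^2\le1/16$. Moreover, $8\Gamma=(1+\zeta)(10+20\zeta+3\zeta^2-9\zeta^3)\ge10$. By (\ref{D2}),
\[
\frac{D_2}{D_c}\le\frac18-\frac54+\frac1{16}+\frac38<0.
\]

\emph{Gaussian kernel.} Here $\zeta<5/8$ and $\zeta_2<11/2$. Hence $\delta=(4+3/\zeta)e^{-3/\zeta}\le8.8e^{-4.8}<0.08$, $|u_2|<1/8$ and $P_1^2=\zeta^2e^{-1/\zeta}<0.08$. Moreover, $8\Gamma=(1+\zeta)(4+10\zeta+4\zeta^2-4\zeta^3)\ge4+10\zeta$. By (\ref{D2}),
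\[
\frac{D_2}{D_c}\le\frac\zeta2-\frac12-\frac{5\zeta}4+0.08+0.385<0.
\]

In both cases the bifurcation is supercritical. On a ring whose length is a multiple of $2\pi/k_c$, only the modes $\pm k_c$ are critical, and the rest of the spectrum is negative and bounded away from zero. The centre manifold theorem for semilinear parabolic equations \cite{Henry,HI} gives a locally attracting two-dimensional manifold. By translation and reflection symmetry, the amplitude on this manifold satisfies
\[
\dot\varepsilon=k_c^2\big(D_c-D+D_2\varepsilon^2\big)\varepsilon+\text{higher-order terms},
\]
while the phase is constant. Since $D_2<0$, the circle of stripes is asymptotically stable for small $D_c-D>0$. \qed

\end{appendices}

\end{document}
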